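\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Infinite-soliton solutions of the Fokas-Lenells equation: conserved quantities, soliton interactions and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}

In this paper, we extend the bright multi-soliton solutions of the Fokas-Lenells equation (FLE) to infinitely many solitons. We prove that the $N$-soliton solutions converge in $H^1(\R)$ as $N\to\infty$ if and only if the squared $H^1$ norms of the individual solitons have a finite sum. Nothing is assumed about positions, phases or gaps between velocities, and the convergence is uniform in time. The limit solves the bilinear equations with an auxiliary function, its tau function being an infinite product. When the velocities are distinct, asymptotic analysis shows that the infinitely many collisions are elastic, with explicit shifts. No other $H^1$ solution has the same incoming solitons. Secondly, we evaluate the basic conserved quantities and characterize these solutions as the minimizers of the charge for prescribed eigenvalues. From this we prove that they are orbitally stable in $H^1$, whether the number of solitons is finite or infinite.

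\section{Introduction}

The Fokas-Lenells equation (FLE) \cite{Fokas,LF} is an integrable model for ultrashort optical pulses, associated with the Kaup-Newell spectral problem \cite{KN}. Its bright $N$-soliton solutions were obtained by dressing \cite{Lenells} and by the bilinear method \cite{Matsuno}. Talukdar, Dutta, Saharia and Nandy \cite{TDSN} gave a bilinearization with an auxiliary function, showed that two solitons collide elastically, and listed conserved quantities. Other contributions include multiple-pole and algebraic solitons \cite{LWZ}, long-time asymptotics for weighted data with finitely many eigenvalues \cite{CF}, global existence for weighted data \cite{LCF}, and solitons on elliptic backgrounds \cite{FTY}. Wherever these works describe solitons, their number is finite. A pulse of finite energy may however contain infinitely many.

Infinite superpositions are known for some other equations. For the KdV equation they were constructed in \cite{GKZ}, and in \cite{HMM} without any restriction on the norming constants. For the Benjamin-Ono equation they were constructed and resolved into solitons in \cite{GG,PT}. In both cases the Lax operator is self-adjoint, which is not so for FLE. For nonlinear Schr\"odinger equations we mention \cite{Kamvissis} and the infinite trains of \cite{LLT}, which require large relative speeds. Orbital stability of finitely many solitons is known for the KdV \cite{KV}, cubic Schr\"odinger \cite{KT} and, under conditions on the speeds, derivative Schr\"odinger \cite{LW} equations. We know of no earlier construction of the dynamics of infinitely many FLE solitons, and of no earlier orbital stability theorem for infinite-soliton solutions of any of these equations.

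After a gauge transformation and a linear change of variables, FLE takes the form \cite{TDSN}
\begin{align}\label{FLE}
u_{xt}=u+\cN(u),\qquad \cN(u)=-2i|u|^2u_x .
\end{align}
The opposite sign of the nonlinearity is obtained by complex conjugation. By a \emph{solution} we mean a continuous map from a time interval to $H^1(\R)$ that satisfies eq.~\ref{FLE} in distributions. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $\|u\|_{H^1}^2=\|u\|^2+\|u_x\|^2$. A bright soliton has a parameter $p$ with $\re p>0$. Writing $ip=|p|e^{i\gamma}$ with $0<\gamma<\pi$, its velocity is $-|p|^{-2}$ and its squared $H^1$ norm is $2\gamma(1+|p|^{-2})$.

Our first objective is to decide which sequences of distinct parameters $p_1,p_2,\dots$ can be superposed. The answer is exactly those with
\begin{align}\label{C}
\sum_j\gamma_j\big(1+|p_j|^{-2}\big)<\infty
\end{align}
(Theorem~\ref{T1}). For distinct velocities the resulting solution scatters elastically (Theorem~\ref{T2}) and is determined by its incoming solitons among all solutions (Theorem~\ref{T5}). For instance, $|p_j|$ may run through all positive rationals, with $\gamma_j=2^{-j}/(1+|p_j|^{-2})$. The velocities are then dense in a half-line.

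Our second objective is to characterize these solutions by their conserved quantities (Theorem~\ref{T3}) and to prove their orbital stability (Theorem~\ref{T4}). To our knowledge the stability theorem is new for FLE even for finitely many solitons.

The Darboux matrix that we use, and its use for removing eigenvalues, are known for the Kaup-Newell problem \cite{Lenells,PSS}. So is the relation between the charge and the arguments of the eigenvalues, see e.g.\ \cite{BP}. We rederive these facts in the form needed. Our infinite products are analogues of Blaschke-Potapov products \cite{Potapov}. The plan of the stability proof, a variational characterization followed by a decomposition into clusters, is due to Killip and Vi\c{s}an \cite{KV}.

The paper is arranged as follows. The second section treats $N$ solitons and the bilinear form. The third section contains the limit $N\to\infty$ and the asymptotic analysis. The fourth section deals with conserved quantities, stability and uniqueness, and the fifth concludes.

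\section{Multi-soliton solutions of FLE with vanishing background}

Let $\sigma_2,\sigma_3$ be the Pauli matrices and put
\begin{align}
Q(q)=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad
L[q]&=-\tfrac i2\zeta^2\sigma_3+\zeta Q(q),\nonumber\\
M[u]&=\tfrac i2\zeta^{-2}\sigma_3-i\zeta^{-1}\sigma_3Q(u)+i\sigma_3Q(u)^2 .
\end{align}
For $L=L[u_x]$ and $M=M[u]$ one has $L_t-M_x+[L,M]=\zeta Q(u_{xt}-u-\cN(u))$, so this is a Lax pair for eq.~\ref{FLE}. We say that a matrix $F(\zeta;x)$ \emph{takes $q$ to $\tilde q$} if $F_x=L[\tilde q]F-FL[q]$.

We shall use the functionals
\begin{align}
H(u)=\|u_x\|^2,\qquad E(u)=\|u\|^2+R(u),\qquad R(u)=i\int|u|^2u\bar u_x\,dx .
\end{align}
The charge $H$ and the energy $E$ are $H_1$ and $-H_{-3}$ of \cite{TDSN}. The functional $R$ is real. By H\"older's inequality,
\begin{align}\label{Rest}
|R(u)|\le\|u\|_\infty^2\|u\|\,\|u_x\|,\qquad
|R(u)-R(v)|\le C\big(\|u-v\|_\infty+\|u_x-v_x\|\big),
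\end{align}
the second bound being valid on bounded subsets of $H^1$.

\subsection{Bright soliton}

Let $z=ip=|z|e^{i\gamma}$, and let $\eta$ be the square root of $z$ in the open first quadrant $\C_I$. For a nonzero vector $\psi=(\psi_1,\psi_2)^T$ define
\begin{align}
\Delta&=\eta|\psi_1|^2+\bar\eta|\psi_2|^2,\qquad
\omega=e^{i\varphi}=\frac{\bar\Delta}{\Delta},\qquad
w=\frac{2i\sin\gamma\;\psi_1\bar\psi_2}{\Delta},\\
P&=I+\zeta Q(w)+\zeta^2P_2,\qquad P_2=-\frac{\diag(\omega,\bar\omega)}{|z|},\qquad
T=\frac{P}{1-\zeta^2/\bar z}.
\end{align}
We call $T=T(\zeta;z,\psi)$ an \emph{elementary factor}. Since $\re\Delta>0$, it depends smoothly on the direction of $\psi$, and $|\varphi|\le\gamma$. Direct calculation gives
\begin{align}\label{Tprop}
|w|^2=\frac{2(\cos\varphi-\cos\gamma)}{|z|},\qquad P(\eta)\psi=0,\qquad
\det T=B(\zeta):=\frac{1-\zeta^2/z}{1-\zeta^2/\bar z},
\end{align}
together with the symmetries
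\begin{align}\label{sym}
P(-\zeta)=\sigma_3P(\zeta)\sigma_3,\qquad P(\bar\zeta)=\sigma_2\overline{P(\zeta)}\sigma_2 ,
\end{align}
which $L$ and $M$ share. For $\psi=(0,1)^T$ we have $\varphi=\gamma$ and $T=\diag(1,B)$. For $\psi=(1,0)^T$ we have $\varphi=-\gamma$ and $T=\diag(B,1)$. The adjugate $BT^{-1}$ is again an elementary factor, namely the one with vector $(-\omega\bar\psi_2,\bar\psi_1)^T$.

Notice that $T-I=(1-\zeta^2/\bar z)^{-1}\big(\zeta Q(w)+\zeta^2(P_2+I/\bar z)\big)$. Here $|w|\le\gamma|z|^{-1/2}$, and $P_2+I/\bar z$ has norm at most $2\gamma/|z|$. For $\zeta$ in a compact subset of $\C_I$ we have $|\zeta^2-\bar z|\ge c(1+|z|)$. Hence, on such a set,
\begin{align}\label{Tbound}
|T(\zeta)-I|\le C\gamma,\qquad |T^{(m)}|\le2\gamma|z|^{-m/2}\quad(m\ge1),
\end{align}
where $T^{(m)}$ is the coefficient of $\zeta^m$ at $\zeta=0$. The constant $C$ depends neither on $z$ nor on $\psi$. This uniformity is what allows arbitrary soliton positions.

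\begin{lemma}\label{L1}
Let $q\in L^2_{\rm loc}$ and let $\psi\ne0$ solve $\psi_x=L[q]\psi$ at $\zeta=\eta$. Then $T(\zeta;z,\psi(x))$ takes $q$ to $\tilde q=q+w_x$, and
\begin{align}\label{mass}
|\tilde q|^2-|q|^2=-\varphi_x .
\end{align}
Suppose also that $q=u_x$, where $u$ is smooth and satisfies eq.~\ref{FLE}, and that $\psi_t=M[u]\psi$. Then $\tilde u=u+w$ satisfies eq.~\ref{FLE}, $T_t=M[\tilde u]T-TM[u]$, and
\begin{align}\label{Delta}
(\log\Delta)_t=\frac{i(\omega-\cos\gamma)}{|z|}+iw\bar u,\qquad
(\log\Delta)_{xt}=i\tilde u_x\bar{\tilde u}-iu_x\bar u .
\end{align}
\end{lemma}

\begin{proof}
The zeros $\pm\eta,\pm\bar\eta$ of $\det P$ are simple. By eqs.~\ref{Tprop} and \ref{sym}, at each of them $\ker P$ is spanned by a solution of the Lax equation. Hence $P_x+PL$ vanishes on $\ker P$ there, and $(P_x+PL)P^{-1}$ is a polynomial in $\zeta$. It equals $-\frac i2\zeta^2\sigma_3+O(\zeta)$ at infinity and $\zeta Q(q+w_x)+O(\zeta^2)$ at zero, so it is $L[\tilde q]$. The terms of order $\zeta^3$ and $\zeta^2$ in $P_x+PL[q]=L[\tilde q]P$ give
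\begin{align}\label{two}
i|z|w=\omega q-\bar\omega\tilde q,\qquad \omega_x=|z|(\tilde q\bar w-w\bar q).
\end{align}
Eliminating $w$ yields eq.~\ref{mass}.

In the same way $(P_t+PM)P^{-1}$ is a polynomial of degree two in $1/\zeta$. Expanding at $\zeta=0$ and using $Q\sigma_3=-\sigma_3Q$ identifies it with $M[u+w]$. The zero curvature condition for $\tilde u$ follows. Finally, the time equation for $\psi$ gives
\[
\Delta_t=|z|^{-1}\sin\gamma\,\big(\eta|\psi_1|^2-\bar\eta|\psi_2|^2\big)+iw\bar u\Delta ,
\]
and $\sin\gamma\,(\eta|\psi_1|^2-\bar\eta|\psi_2|^2)=i(\bar\Delta-\Delta\cos\gamma)$. This is the first formula in eq.~\ref{Delta}. The second follows from it by eq.~\ref{two}.
\end{proof}

For $u=0$ take $\psi=(ce^{\theta/2},e^{-\theta/2})^T$, with $\theta=px+t/p$ and $c\in\C^*=\C\setminus\{0\}$. We obtain the bright soliton
\begin{align}\label{1SS}
\cS(p,c)=\frac{2i\sin\gamma}{\bar\eta}\,\frac{ce^{\theta}}{1+e^{i\gamma}|ce^\theta|^2},\qquad
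\|\cS_x\|^2=2\gamma,\qquad\|\cS\|^2=\frac{2\gamma}{|p|^2}.
\end{align}
It is the one soliton solution of \cite{TDSN} with $\beta=1$ and $\alpha=2ic\sin\gamma/\bar\eta$.

\subsection{$N$ solitons and the bilinear form}

Fix distinct $p_1,p_2,\dots$ with positive real parts, and attach the index $j$ to the corresponding $z,\gamma,\eta,\theta,B$. For $b$ in the Riemann sphere $\hat\C$, let $\ell(b)=(b,1)^T$ if $b\ne\infty$ and $\ell(\infty)=(1,0)^T$. Given $b_1,\dots,b_N\in\hat\C$, define
\begin{align}\label{FN}
F_0=I,\qquad F_j=T\big(\zeta;z_j,F_{j-1}(\eta_j)\ell(b_j)\big)F_{j-1},\qquad
U_N(b)=\sum_{j=1}^Nw_j .
\end{align}
This makes sense because $F_{j-1}(\eta_j)$ is invertible. The kernel of $F_N(\eta_j)$ is spanned by $\ell(b_j)$, and $Q(U_N)$ is the coefficient of $\zeta$ in $F_N$. By Lemma~\ref{L1},
\begin{align}
u_N[c](x,t)=U_N\big(c_1e^{\theta_1},\dots,c_Ne^{\theta_N}\big),\qquad c_j\in\C^*,
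\end{align}
satisfies eq.~\ref{FLE}, and $F_N$ takes $0$ to $\partial_xu_N$. This is the $N$-soliton solution. The function $U_N$ is smooth on $\hat\C^N$ and vanishes at $(0,\dots,0)$ and at $(\infty,\dots,\infty)$. So $u_N$ and its derivatives decay exponentially in $x$, locally uniformly in $t$.

Let $f=\prod_{j\le N}\Delta_j$, where $\Delta_j$ is formed from $F_{j-1}(\eta_j)(c_je^{\theta_j/2},e^{-\theta_j/2})^T$. By eq.~\ref{Delta}, $(\log f)_{xt}=iu_x\bar u$ with $u=u_N$. Hirota's derivatives satisfy $D_xD_t\,f\cdot f=2f^2(\log f)_{xt}$ and $D_xD_t\,(uf)\cdot f=f^2(u_{xt}+2u(\log f)_{xt})$. Therefore $g=uf$ and $s=2if^2u_x/\bar f$ solve the bilinear system of \cite{TDSN},
\begin{align}\label{bil}
(D_xD_t-1)\,g\cdot f=0,\qquad D_xD_t\,f\cdot f=s\bar g,\qquad 2iD_x\,g\cdot f=s\bar f .
\end{align}

\begin{lemma}\label{L2}
A product of $N$ elementary factors with parameters $z_1,\dots,z_N$, in any order and with any vectors, equals $F_N(b)$, where $\ell(b_j)$ spans its kernel at $\eta_j$.
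\end{lemma}

\begin{proof}
The numerators of the two products are polynomials of degree $2N$ with invertible leading coefficients. Their determinants have the same $4N$ simple zeros, and by eq.~\ref{sym} their kernels agree at all of them. One numerator times the inverse of the other is thus entire and bounded. It equals $I$ at $\zeta=0$.
\end{proof}

Next we evaluate the conserved quantities. As $x\to-\infty$ all $b_j\to0$, so $\varphi_j\to\gamma_j$. As $x\to+\infty$, $\varphi_j\to-\gamma_j$. Eq.~\ref{mass} then gives $H(u_N)=2\sum_{j\le N}\gamma_j$.

Write the second column of $F_N$ as $(\zeta u+\zeta^3X_3+\cdots,\ 1+\zeta^2Y_2+\zeta^4Y_4+\cdots)^T$, with $u=u_N$. Since $F_N$ takes $0$ to $u_x$,
\[
Y_{2,x}=-u\bar u_x,\qquad X_{3,x}=-iu+u_xY_2,\qquad Y_{4,x}=-\bar u_xX_3 .
\]
Consequently
\begin{align}\label{Theta}
\partial_x\Theta_N=|u|^2+i|u|^2u\bar u_x,\qquad
\Theta_N=i\big(Y_4-\tfrac12Y_2^2+\bar u(X_3-uY_2)\big).
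\end{align}
The column tends to $(0,\prod B_j)^T$ at $-\infty$ and to $(0,1)^T$ at $+\infty$. Also $\log B=2i\zeta^2|p|^{-1}\sin\gamma+i\zeta^4|p|^{-2}\sin2\gamma+\cdots$. Integrating, we find for $u=u_N$, with sums over $j\le N$,
\begin{align}\label{trace}
H(u)=2\sum_j\gamma_j,\qquad
-i\int u\bar u_x\,dx=2\sum_j\frac{\sin\gamma_j}{|p_j|},\qquad
E(u)=\sum_j\frac{\sin2\gamma_j}{|p_j|^2}.
\end{align}

\subsection{Removal of solitons}

We call $\eta\in\C_I$ an \emph{eigenvalue} of $q\in L^2$ if $\psi_x=L[q]\psi$ has a nonzero bounded solution at $\zeta=\eta$.

\begin{lemma}\label{L3}
Let $\eta_1,\eta_2,\dots$ be distinct eigenvalues of $q\in L^2$. There are $q_J\in L^2$ and elementary factors $T_j'(\zeta;x)$ with parameters $z_j$ such that $T_1'\cdots T_J'$ takes $q_J$ to $q$ and
\[
\|q_J\|^2=\|q\|^2-2\sum_{j\le J}\gamma_j .
\]
In particular $\|q\|^2\ge2\sum_j\gamma_j$.
\end{lemma}

\begin{proof}
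Let $\psi$ be a bounded solution at $\eta=\eta_1$. For $y\ge x$,
\begin{align*}
\psi_1(y)&=-\eta\int_y^\infty e^{p(y-r)/2}q\psi_2\,dr,\\
\psi_2(y)&=e^{-p(y-x)/2}\psi_2(x)-\eta\int_x^ye^{-p(y-r)/2}\bar q\psi_1\,dr .
\end{align*}
Put $m_k=\sup_{y\ge x}|\psi_k(y)|$ and $\varepsilon=|\eta|(\re p)^{-1/2}\|q\|_{L^2(x,\infty)}$. Then $m_1\le\varepsilon m_2$ and $m_2\le|\psi_2(x)|+\varepsilon m_1$. Hence $\psi_1/\psi_2\to0$ and $\varphi\to\gamma$ as $x\to+\infty$. Likewise $\psi_2/\psi_1\to0$ and $\varphi\to-\gamma$ as $x\to-\infty$. By eq.~\ref{mass}, $q_1=q+w_x$ belongs to $L^2$ and $\|q_1\|^2=\|q\|^2-2\gamma_1$.

For $j\ne1$ the matrix $T(\eta_j)$ is bounded and invertible, so $\eta_j$ is an eigenvalue of $q_1$. The adjugate $T_1'$ of $T$ takes $q_1$ to $q$. Now iterate.
\end{proof}

\section{Infinite Soliton}

\begin{theorem}\label{T1}
Let $p_1,p_2,\dots$ be distinct, with $\re p_j>0$.

(a) If eq.~\ref{C} holds, then for every $c\in(\C^*)^\N$ there is a global solution $u[c]$ such that
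\begin{align}\label{unif}
\lim_{N\to\infty}\ \sup_{c}\ \sup_{t\in\R}\big\|u_N[c](t)-u[c](t)\big\|_{H^1}=0 .
\end{align}
Every $\eta_j$ is an eigenvalue of $\partial_xu[c](t)$, and eq.~\ref{trace} holds with infinite sums.

(b) If eq.~\ref{C} fails, then $\inf_c\|u_N[c](0)\|_{H^1}\to\infty$.
\end{theorem}

Part (b) follows from eq.~\ref{trace}. Indeed, a bound on the $H^1$ norms along a subsequence bounds $H$ and $E$. The bound on $H$ gives $\sum\gamma_j<\infty$. Then $\sin2\gamma_j\ge\gamma_j$ for large $j$, and the bound on $E$ gives $\sum\gamma_j|p_j|^{-2}<\infty$.

For part (a), assume eq.~\ref{C}. Time evolution only replaces $c_j$ by $c_je^{t/p_j}$, so it suffices to work at $t=0$. When no time is displayed, $u[c]$ means $u[c](\cdot,0)$.

\subsection{The infinite product}

Give $\Omega=\hat\C^\N$ the product topology, in which it is compact. By eq.~\ref{Tbound}, $F_N(\zeta;b)$ converges to a limit $F(\zeta;b)$, uniformly for $b\in\Omega$ and locally uniformly for $\zeta\in\C_I$. Its determinant $\prod B_j$ has simple zeros at the points $\eta_j$ and no other zeros in $\C_I$.

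For $1\le m\le4$ we have $|z|^{-m/2}\le1+|z|^{-2}$. So eqs.~\ref{C} and \ref{Tbound} also show that the Taylor coefficients of $F_N$ at $\zeta=0$, up to order four, converge uniformly on $\Omega$. In particular $U_N\to U$ and $\Theta_N\to\Theta$ uniformly, and $U$ and $\Theta$ are continuous on $\Omega$. We define
\begin{align}
u[c](x,t)=U\big(c_1e^{\theta_1},c_2e^{\theta_2},\dots\big).
\end{align}
For $A\subset\N$, we denote by $U_A$ and $u_A[c]$ the same objects built from $(p_j)_{j\in A}$.

Suppose that $b_m\in\{0,\infty\}$ for all $m\notin A$. Put $\epsilon_m=1$ if $b_m=\infty$ and $\epsilon_m=-1$ if $b_m=0$. Then
\begin{align}\label{deg}
U(b)=U_A(b'),\qquad b_j'=b_j\prod_{m\notin A}B_m(\eta_j)^{\epsilon_m}\quad(j\in A).
\end{align}
For finite $N$ this follows from Lemma~\ref{L2}, on applying the diagonal factors with $m\notin A$ first. The products converge absolutely to nonzero limits, since $|B_m(\eta_j)-1|\le C_j\gamma_m$. Uniform convergence and continuity give the general case.

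Now fix $c$. We show that $u_N=u_N[c]$ converges to $u=u[c]$ in $H^1$. The norms $\|u_N\|_\infty$, $H(u_N)$ and $|E(u_N)|$ are bounded independently of $N$ and $c$. By eq.~\ref{Rest}, $\|u_N\|^2\le C+C\|u_N\|$. So $u_N$ is bounded in $H^1$ independently of $N$ and $c$, and $u_N\rightharpoonup u$ weakly. Passing to the limit, $F$ takes $0$ to $u_x$.

Let $e_1,e_2$ be the standard basis of $\C^2$. Since $F(\eta_j)\ell(c_je^{p_jx})=0$, the function
\[
\psi=c_je^{p_jx/2}F(\eta_j)e_1=-e^{-p_jx/2}F(\eta_j)e_2
\]
is a bounded solution of $\psi_x=L[u_x]\psi$ at $\zeta=\eta_j$. It is nonzero, because $F(\eta_j)=0$ would make the zero of $\det F$ multiple. Thus every $\eta_j$ is an eigenvalue of $u_x$. Lemma~\ref{L3} gives $H(u)\ge2\sum\gamma_j=\lim H(u_N)$. Together with weak convergence this implies $\partial_xu_N\to u_x$ in $L^2$.

We can now let $N\to\infty$ in the integral of eq.~\ref{Theta} over a bounded interval, and then let the interval grow to $\R$. By the continuity of $\Theta$,
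\[
E(u)=\Theta(\infty,\infty,\dots)-\Theta(0,0,\dots)=\lim E(u_N).
\]
Also $R(u_N)\to R(u)$ by eq.~\ref{Rest}. Hence $\|u_N\|\to\|u\|$, and $u_N\to u$ in $H^1$. Eq.~\ref{trace} passes to the limit. The same statements hold for every $u_A[c]$.

\subsection{Clusters and uniform convergence}

\begin{lemma}\label{L4}
Let $v^n$ be bounded in $H^1$. Let $y_k^n\in\R$, for finitely or countably many $k$, satisfy $|y_k^n-y_l^n|\to\infty$ for $k\ne l$. Suppose that $v^n(\cdot+y_k^n)\rightharpoonup V_k$, and put $r_K^n=v^n-\sum_{k\le K}V_k(\cdot-y_k^n)$. Then, as $n\to\infty$,
\begin{align}\label{pyth}
\|\partial_x^mr_K^n\|^2=\|\partial_x^mv^n\|^2-\sum_{k\le K}\|\partial_x^mV_k\|^2+o(1),\qquad m=0,1.
\end{align}
If moreover $H(v^n)\to\sum H(V_k)$ and $E(v^n)\to\sum E(V_k)$, then
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\|r_K^n\|_{H^1}=0.
\]
In particular, the difference of two sequences satisfying all these hypotheses with the same $y_k^n$ and $V_k$ tends to zero in $H^1$.
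\end{lemma}

\begin{proof}
Eq.~\ref{pyth} follows on expanding the square, since different translates are asymptotically orthogonal. It shows that $\limsup_n\|r_K^n\|_{H^1}$ is bounded independently of $K$. Under the further hypotheses it also gives $\|\partial_xr_K^n\|^2\to\delta_K:=\sum_{k>K}H(V_k)$.

Approximating each $V_k$ by compactly supported functions shows that $R(v^n-r_K^n)\to\sum_{k\le K}R(V_k)$. By eq.~\ref{Rest} and $\|r\|_\infty^2\le\|r\|\,\|r_x\|$, we have $\limsup_n|R(v^n)-R(v^n-r_K^n)|\le C\delta_K^{1/4}$. Eq.~\ref{pyth} with $m=0$ now gives
\[
\limsup_n\|r_K^n\|^2\le\Big|\sum_{k>K}E(V_k)\Big|+C\delta_K^{1/4}.\qedhere
\]
\end{proof}

A \emph{cluster system} is a partition of the indices into sets $A_k$, with centres $y_k^n$ such that $y_k^n-y_l^n$ tends to $+\infty$ or to $-\infty$ whenever $k\ne l$. Given points $x_j^n$, a diagonal argument gives a subsequence along which every $x_j^n-x_m^n$ converges in $[-\infty,\infty]$. Grouping the indices with finite limits, we obtain a cluster system in which $x_j^n-y_k^n$ is bounded for each $j\in A_k$.

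For $j\in A_k$ put
\begin{align}\label{kappa}
\kappa_j=\prod_{l\ne k}\ \prod_{m\in A_l}B_m(\eta_j)^{\epsilon_{kl}},\qquad
\epsilon_{kl}=\lim_n\sgn(y_k^n-y_l^n).
\end{align}

\begin{lemma}\label{L5}
Given a cluster system, suppose that $c_j^ne^{p_jy_k^n}\to\hat c_j\in\C^*$ for all $k$ and all $j\in A_k$. Then $v^n=u[c^n]$ satisfies all hypotheses of Lemma~\ref{L4}, with $V_k=u_{A_k}[(\kappa_j\hat c_j)_{j\in A_k}]$.
\end{lemma}

\begin{proof}
For $m\in A_l$ with $l\ne k$, the number $c_m^ne^{p_m(x+y_k^n)}$ tends to $\infty$ if $\epsilon_{kl}=1$ and to $0$ if $\epsilon_{kl}=-1$. By the continuity of $U$ and eq.~\ref{deg}, $v^n(x+y_k^n)\to V_k(x)$ pointwise. As $v^n$ is bounded in $H^1$, the convergence is also weak. The conditions on $H$ and $E$ follow from eq.~\ref{trace}.
\end{proof}

To prove eq.~\ref{unif}, take any $c^n$ and any $N_n\to\infty$. Form a cluster system from the points $x_j^n=-\log|c_j^n|/\re p_j$. Along a further subsequence Lemma~\ref{L5} applies to $u[c^n]$. The sequence $u_{N_n}[c^n]$ is bounded in $H^1$ and differs from $u[c^n]$ by $o(1)$ in $L^\infty$, so it has the same weak limits $V_k$. Its $H$ and $E$ tend to the same totals. By Lemma~\ref{L4} the difference tends to zero in $H^1$ along the subsequence, which proves eq.~\ref{unif}. As a uniform limit in $C(\R;H^1)$ of solutions, $u[c]$ is a solution. Theorem~\ref{T1} is proved.

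The bilinear form also survives. By eqs.~\ref{Delta} and \ref{C}, the series $\sum_j(\log\Delta_j)_t$ converges uniformly, so
\begin{align}
f(x,t)=\prod_{j=1}^\infty\frac{\Delta_j(x,t)}{\Delta_j(x,0)}
\end{align}
converges locally uniformly and has no zeros. By eq.~\ref{unif} it satisfies $(\log f)_{xt}=iu_x\bar u$. The terms of order $\zeta$ in $\partial_tF_N=M[u_N]F_N-F_NM[0]$ express $\partial_tu_N$ through Taylor coefficients of order at most three, so $u_t$ is continuous. Hence $f$, $g=uf$ and $s=2if^2u_x/\bar f$ solve eq.~\ref{bil} almost everywhere.

\subsection{Asymptotic analysis}

Suppose that the moduli $|p_j|$, and hence the velocities, are distinct. Put
\begin{align}\label{kap2}
\kappa_j=\prod_{m\ne j}B_m(\eta_j)^{\sgn(|p_j|-|p_m|)},\qquad
\cS_j^\pm=\cS\big(p_j,c_j\kappa_j^{\pm1}\big).
\end{align}

\begin{theorem}\label{T2}
Assume eq.~\ref{C} and that the $|p_j|$ are distinct. For every $c$ and every $J$,
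\begin{align}\label{res}
\lim_{t\to\pm\infty}\Big\|u[c](t)-\sum_{j\le J}\cS_j^\pm(t)\Big\|_{H^1}^2=2\sum_{j>J}\gamma_j\big(1+|p_j|^{-2}\big).
\end{align}
\end{theorem}

\begin{proof}
Let $t_n\to\pm\infty$. The sets $A_j=\{j\}$ with centres $y_j^n=-t_n/|p_j|^2$ form a cluster system, for which eq.~\ref{kappa} gives the numbers $\kappa_j^{\pm1}$ of eq.~\ref{kap2}. With $c_j^n=c_je^{t_n/p_j}$ we have $|c_j^ne^{p_jy_j^n}|=|c_j|$, so Lemma~\ref{L5} applies along a subsequence. Along it $\cS_j^\pm(\cdot+y_j^n,t_n)\to V_j$ in $H^1$. By Lemma~\ref{L4} and eq.~\ref{pyth}, $\|u[c](t_n)\|_{H^1}^2\to\sum_j\|V_j\|_{H^1}^2$. Eqs.~\ref{pyth} and \ref{1SS} now give eq.~\ref{res} along the subsequence. Since $t_n$ was arbitrary, the theorem follows.
\end{proof}

Notice that the right side of eq.~\ref{res} is exactly the share of the omitted solitons and tends to zero as $J\to\infty$. Thus no radiation is produced, and every soliton recovers its shape and velocity. The constant of the $j$-th soliton is multiplied by $\kappa_j^2$, so its centre is displaced by
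\begin{align}
\frac1{\re p_j}\sum_{m\ne j}\sgn\big(|p_j|-|p_m|\big)\,\log\left|\frac{p_j+\bar p_m}{p_j-p_m}\right|^2 .
\end{align}
The series converges absolutely. Each of its terms is a two soliton shift of \cite{Matsuno,TDSN}.

\section{Conserved Quantities}

In this section we compare the solutions $u[c]$ with arbitrary solutions in $H^1$. The family $(p_j)$ may be finite or infinite.

\subsection{Conservation laws in $H^1$}

The following auxiliary lemma rests on a smoothing estimate of the type used in \cite{KPV}.

\begin{lemma}\label{L6}
For $u_0\in H^1$ there is a unique solution with $u(0)=u_0$, on an interval whose length depends only on $\|u_0\|_{H^1}$. Along every solution, $H(u)$, $E(u)$ and the set of eigenvalues of $u_x$ are constant.
\end{lemma}

\begin{proof}
\emph{Existence and uniqueness.} On an interval $\Lambda\ni0$ of length $\delta\le1$ put $\|u\|_*=\sup_t\|u\|_{H^1}+\|u_x\|_{L^2_xL^\infty_t}$. This is finite for every solution, because $u_x\in C^1(\Lambda;L^2)$. By H\"older's inequality,
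\begin{align}\label{nl}
\|\cN(u)-\cN(v)\|_{L^1_tL^2_x\cap L^1_xL^2_t}\le C\delta^{1/2}\big(\|u\|_*+\|v\|_*\big)^2\|u-v\|_* .
\end{align}
For $h\in C(\Lambda;L^2)\cap L^1_xL^2_t$, the problem $v_{xt}=v+h$, $v(0)=u_0$, is solved by
\[
\hat v(\xi,t)=e^{-it/\xi}\hat u_0(\xi)+\frac1{i\xi}\int_0^te^{-i(t-\tau)/\xi}\hat h(\xi,\tau)\,d\tau .
\]
The solution is unique in $C(\Lambda;H^1)$, since $\|v_x\|$ is constant when $h=0$. Clearly $\|v_x(t)\|\le\|\partial_xu_0\|+\|h\|_{L^1_tL^2_x}$. Minkowski's inequality in $x$, the substitution $\xi\mapsto1/\xi$ and Plancherel's theorem in $\tau$ give $\|v(t)\|\le\|u_0\|+\|h\|_{L^1_xL^2_t}$. The same bound on subintervals gives continuity in $t$. Lastly $\sup_t|v_x|\le|\partial_xu_0|+\int_\Lambda|v+h|\,dt$. Thus
\[
\|v\|_*\le C\big(\|u_0\|_{H^1}+\|h\|_{L^1_tL^2_x\cap L^1_xL^2_t}\big),
\]
and eq.~\ref{nl} gives existence and uniqueness by contraction.

\emph{The charge and the energy.} We have $\frac d{dt}H(u)=2\re\int(u+\cN(u))\bar u_x\,dx=0$. For $E$, let $\Lambda$ be a compact interval inside the interval of existence. Let $u^\varepsilon$ and $\cN^\varepsilon$ be the mollifications in time of $u$ and $\cN(u)$. Then $v=\partial_tu^\varepsilon$ lies in $C(\Lambda;H^1)$ and $v_x=u^\varepsilon+\cN^\varepsilon$, so
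\begin{align}\label{flux}
\partial_x|v|^2=\partial_t|u^\varepsilon|^2+2\re(\bar v\,\cN^\varepsilon).
\end{align}
Integration over $(-\infty,y)\times\Lambda$ shows that $m=\|v\|_{L^\infty_xL^2_t}$ satisfies $m^2\le C+2m\|\cN^\varepsilon\|_{L^1_xL^2_t}$. So $m$ is bounded independently of $\varepsilon$.

Integrating eq.~\ref{flux} over $\R$ gives $\frac d{dt}\|u^\varepsilon\|^2=-2\re\int\bar v\,\cN^\varepsilon dx$. An integration by parts gives $\frac d{dt}R(u^\varepsilon)=2\re\int\bar v\,\cN(u^\varepsilon)\,dx$. The change of $E(u^\varepsilon)$ over $\Lambda$ is therefore at most $2m\|\cN(u^\varepsilon)-\cN^\varepsilon\|_{L^1_xL^2_t}$. This tends to zero, because $\|u^\varepsilon-u\|_*\to0$ and $\cN^\varepsilon\to\cN(u)$ in $L^1_xL^2_t$.

\emph{The eigenvalues.} Evolve a bounded solution $\psi$ at $\zeta=\eta$ by $\psi_t=M[u]\psi$. As $u$ is bounded, $\psi$ stays bounded and nonzero, and it stays in $H^1_{\rm loc}$. By the zero curvature condition, $r=\psi_x-L[u_x]\psi$ satisfies $r_t=M[u]r$. Hence $r=0$ at all times.
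\end{proof}

\subsection{Minimum of the charge}

\begin{theorem}\label{T3}
Assume eq.~\ref{C}. Let $V\in H^1$ be such that every $\eta_j$ is an eigenvalue of $V_x$. Then $H(V)\ge2\sum_j\gamma_j$, with equality if and only if $V=u[c]$ for some $c$ with all $c_j\in\C^*$.
\end{theorem}

\begin{proof}
The inequality is Lemma~\ref{L3}, and $u[c]$ gives equality by eq.~\ref{trace}. Conversely, assume equality and apply Lemma~\ref{L3} to $q=V_x$. Then $q_J\to0$ in $L^2$. For a finite family the limits below are reached at the last step.

By eq.~\ref{Tbound}, the products $F_J'=T_1'\cdots T_J'$ converge uniformly in $x$, and locally uniformly in $\zeta\in\C_I$, to a matrix $F'$ that takes $0$ to $q$. Its determinant is $\prod B_j$, so $F'(\eta_j;x)$ has rank one. The matrix $F'(\eta_j;x)e^{p_jx\sigma_3/2}$ solves $\Psi_x=L[q]\Psi$, so its kernel does not depend on $x$. Hence $\ker F'(\eta_j;x)$ is spanned by $\ell(c_je^{p_jx})$ for some $c_j\in\hat\C$.

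By Lemma~\ref{L2}, $F_J'(\zeta;x)=F_J(\zeta;b^J(x))$, where $\ell(b_j^J(x))$ spans $\ker F_J'(\eta_j;x)$. Since $F_J'$ takes $q_J$ to $q$, the terms of order $\zeta$ give
\[
q-q_J=\partial_x\,U_J\big(b^J(x)\big).
\]
The kernel of a rank one matrix depends continuously on the matrix, so $b_j^J(x)\to c_je^{p_jx}$ for every $j$ and $x$. Therefore $U_J(b^J(x))\to U\big((c_je^{p_jx})_j\big)$ boundedly.

By eq.~\ref{deg} this limit is $u_A[c']$ for some $c'$, where $A=\{j:c_j\in\C^*\}$. Thus $V=u_A[c']$. Comparing the values of $H$ shows that $A$ contains every index.
\end{proof}

\subsection{Stability and uniqueness}

Assume eq.~\ref{C} and let $\cM=\{u[c]:\ c_j\in\C^*\text{ for all }j\}$. This set is bounded in $H^1$ and invariant under the flow. It is also closed. Indeed, if $u[c^n]\to V$ in $H^1$, then a subsequence of $c^n$ converges in $\Omega$, and eq.~\ref{deg} gives $V=u_A[c']$. Comparing the values of $H$ again shows that $A$ contains every index.

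\begin{lemma}\label{L7}
For every $j$ and every $\rho>0$ there is $\delta>0$ with the following property. If $\|q-\partial_xu[c]\|<\delta$ for some $c$, then $q$ has an eigenvalue within distance $\rho$ of $\eta_j$.
\end{lemma}

\begin{proof}
We may assume that the disc $|\zeta-\eta_j|\le\rho$ lies in $\C_I$ and contains no other $\eta_m$. The operator $\partial_x-L[0]$ has a Green's matrix $G$ with $|G(x)|\le e^{-|x|\im\zeta^2/2}$. On bounded continuous functions define $\cK(\zeta,q)\psi=\zeta\,G*(Q(q)\psi)$. This operator is analytic in $\zeta$, and $|\cK(\zeta,q)-\cK(\zeta,q')|\le C\|q-q'\|$ on the disc. It is compact, since the image of the unit ball is bounded in $H^1$ and uniformly small at infinity. So $\zeta$ is an eigenvalue of $q$ exactly when $I-\cK(\zeta,q)$ is not invertible.

Let $q_0=\partial_xu[c]$, and let $F$ be the corresponding infinite product. On the boundary circle, $F$ and $F^{-1}$ are bounded independently of $x$ and $c$. There the equation $\psi-\cK(\zeta,q_0)\psi=h$ is solved by
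\[
\psi(x)=h(x)+\zeta F(x)\int G(x-y)F(y)^{-1}Q(q_0(y))h(y)\,dy .
\]
Hence $|(I-\cK(\zeta,q_0))^{-1}|\le C_1$ on the circle, with $C_1$ independent of $c$. If $2CC_1\delta<1$, then $|(I-\cK(\zeta,q))^{-1}|\le2C_1$ on the circle.

Suppose that $q$ has no eigenvalue in the disc. By the maximum principle the last bound holds at $\zeta=\eta_j$. Then $I-\cK(\eta_j,q_0)$ is invertible, which is false since $\eta_j$ is an eigenvalue of $q_0$.
\end{proof}

\begin{theorem}\label{T4}
Assume eq.~\ref{C}. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\dist_{H^1}(u_0,\cM)<\delta$, then the solution with $u(0)=u_0$ is global and
\[
\dist_{H^1}(u(t),\cM)<\varepsilon\qquad\text{for all }t\in\R .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L6}, a maximal solution that stays within $\varepsilon$ of $\cM$ is global. So if the theorem fails, there are solutions $u^n$ and times $t_n$ such that $\dist(u^n(0),\cM)\to0$, while $v^n=u^n(t_n)$ is at distance exactly $\varepsilon$ from $\cM$. The sequence $v^n$ is bounded in $H^1$. By Lemmas~\ref{L6} and \ref{L7},
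\[
H(v^n)\to2\sum_j\gamma_j,\qquad E(v^n)\to\sum_j|p_j|^{-2}\sin2\gamma_j ,
\]
and for each $j$ there are eigenvalues $\eta_j^n\to\eta_j$ of $v_x^n$.

Choose corresponding bounded solutions $\psi_j^n$ with $\sup|\psi_j^n|=1$, and points $x_j^n$ with $|\psi_j^n(x_j^n)|\ge\frac12$. Pass to a subsequence along which these points define a cluster system $(A_k,y_k^n)$ and $v^n(\cdot+y_k^n)\rightharpoonup V_k$ for each $k$.

For $j\in A_k$, the functions $\psi_j^n(\cdot+y_k^n)$ are bounded in $H^1_{\rm loc}$. A subsequence converges locally uniformly to a bounded solution for the potential $\partial_xV_k$ at $\zeta=\eta_j$. This solution is nonzero, because $x_j^n-y_k^n$ is bounded. By Theorem~\ref{T3}, $H(V_k)\ge2\sum_{j\in A_k}\gamma_j$. On the other hand, eq.~\ref{pyth} gives $\sum_kH(V_k)\le2\sum_j\gamma_j$. So equality holds for every $k$, and Theorem~\ref{T3} gives $V_k=u_{A_k}[(c_j')_{j\in A_k}]$.

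By eq.~\ref{trace}, $v^n$ now satisfies all hypotheses of Lemma~\ref{L4}. For $j\in A_k$ put $c_j^n=c_j'\kappa_j^{-1}e^{-p_jy_k^n}$, with $\kappa_j$ from eq.~\ref{kappa}. By Lemma~\ref{L5}, $u[c^n]$ satisfies the same hypotheses with the same $y_k^n$ and $V_k$. Hence $\|v^n-u[c^n]\|_{H^1}\to0$, a contradiction.
\end{proof}

Stability yields a converse to Theorem~\ref{T2}. Neither summability nor a rate of convergence is assumed in it.

\begin{theorem}\label{T5}
Let $\re p_j>0$, let the $|p_j|$ be distinct, and let $d_j\in\C^*$. A solution $v$, defined for all sufficiently negative times, with
\begin{align}\label{in}
\lim_{J\to\infty}\ \limsup_{t\to-\infty}\Big\|v(t)-\sum_{j\le J}\cS(p_j,d_j)(t)\Big\|_{H^1}=0
\end{align}
exists if and only if eq.~\ref{C} holds. It is then unique and equals $u[c]$ with $c_j=d_j\kappa_j$, where $\kappa_j$ is given by eq.~\ref{kap2}. In particular it is global, and its outgoing solitons are $\cS(p_j,d_j\kappa_j^2)$.
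\end{theorem}

\begin{proof}
Under eq.~\ref{C}, $u[c]$ satisfies eq.~\ref{in} by Theorem~\ref{T2}. Conversely, let $v$ satisfy eq.~\ref{in}. Choose $J_0$ such that the upper limit is at most $1$ for all $J\ge J_0$. The solitons separate as $t\to-\infty$, so the triangle inequality gives $\sum_{J_0<j\le J}\|\cS(p_j,d_j)\|_{H^1}^2\le4$ for all $J$. By eq.~\ref{1SS}, eq.~\ref{C} holds.

Theorem~\ref{T2} now shows that $\|v(t)-u[c](t)\|_{H^1}\to0$ as $t\to-\infty$. Applying Theorem~\ref{T4} from earlier and earlier initial times, we get $\dist(v(t),\cM)=0$ for every $t$. Since $\cM$ is closed, the uniqueness in Lemma~\ref{L6} gives $v=u[c']$ for some $c'$.

By Theorem~\ref{T2}, the solutions $u[c]$ and $u[c']$ then have the same incoming soliton along each line $x=-t/|p_j|^2$. Hence $c_j'\kappa_j^{-1}=d_j$, that is, $c'=c$.
\end{proof}

\section{Conclusion}

We have extended the bright soliton solutions of the bilinearized FLE from finitely many to infinitely many solitons. A sequence of solitons with distinct parameters can be superposed in $H^1$ exactly when their squared norms are summable. The $N$-soliton solutions then converge uniformly in time and in all positions and phases. For distinct velocities, every $H^1$ solution that starts as a pure sum of solitons is one of these solutions, and it ends as a sum of the same solitons with explicit shifts. Secondly, we have evaluated the basic conserved quantities, identified the solutions as minimizers of the charge, and proved that the family with given parameters $p_j$ is orbitally stable. Multiple-pole and algebraic solitons are not covered here, and the compactness arguments give no rate in eq.~\ref{unif} or in Theorem~\ref{T4}.

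\begin{thebibliography}{99}
\bibitem{Fokas} A. S. Fokas, On a class of physically important integrable equations, Physica D 87 (1995) 145.
\bibitem{LF} J. Lenells and A. S. Fokas, On a novel integrable generalization of the nonlinear Schr\"odinger equation, Nonlinearity 22 (2009) 11.
\bibitem{KN} D. J. Kaup and A. C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. 19 (1978) 798.
\bibitem{Lenells} J. Lenells, Dressing for a novel integrable generalization of the nonlinear Schr\"odinger equation, J. Nonlinear Sci. 20 (2010) 709.
\bibitem{Matsuno} Y. Matsuno, A direct method of solution for the Fokas-Lenells derivative nonlinear Schr\"odinger equation: I. Bright soliton solutions, J. Phys. A 45 (2012) 235202.
\bibitem{TDSN} S. Talukdar, R. Dutta, G. K. Saharia and S. Nandy, Bilinearization of the Fokas-Lenells equation, conservation laws and soliton interactions, arXiv:2305.06977.
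\bibitem{LWZ} S. Liu, J. Wang and D. Zhang, The Fokas-Lenells equations: bilinear approach, arXiv:2104.04938.
\bibitem{CF} Q. Cheng and E. Fan, Long-time asymptotics for the focusing Fokas-Lenells equation in the solitonic region of space-time, arXiv:2010.08714.
\bibitem{LCF} Y. Li, Q. Cheng and E. Fan, Existence of global solutions to the Fokas-Lenells equation with arbitrary spectral singularities, arXiv:2512.21536.
\bibitem{FTY} Feng, Tang and Yu, Asymptotic analysis of $N$-elliptic localized solutions for the Fokas-Lenells equation, arXiv:2607.06409.
\bibitem{GKZ} F. Gesztesy, W. Karwowski and Z. Zhao, Limits of soliton solutions, Duke Math. J. 68 (1992) 101.
\bibitem{HMM} R. Hryniv, B. Melnyk and Ya. Mykytyuk, Inverse scattering for reflectionless Schr\"odinger operators with integrable potentials and generalized soliton solutions for the KdV equation, arXiv:2006.12782.
\bibitem{GG} L. Gassot and P. G\'erard, Infinite-order multisoliton solutions to the Benjamin-Ono equation and soliton resolution, arXiv:2603.15419.
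\bibitem{PT} H.-Y. Pan and S.-F. Tian, Soliton resolution conjecture and soliton gases for the Benjamin-Ono equation with infinite-order multisolitons in the sharp well-posedness space, arXiv:2610.38198.
\bibitem{Kamvissis} S. Kamvissis, Focusing nonlinear Schr\"odinger equation with infinitely many solitons, J. Math. Phys. 36 (1995) 4175.
\bibitem{LLT} S. Le Coz, D. Li and T.-P. Tsai, Fast-moving finite and infinite trains of solitons for nonlinear Schr\"odinger equations, Proc. Roy. Soc. Edinburgh A 145 (2015) 1251.
\bibitem{KV} R. Killip and M. Vi\c{s}an, Orbital stability of KdV multisolitons in $H^{-1}$, arXiv:2009.06746.
\bibitem{KT} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, Publ. Math. IH\'ES 139 (2024).
\bibitem{LW} S. Le Coz and Y. Wu, Stability of multi-solitons for the derivative nonlinear Schr\"odinger equation, arXiv:1609.04589.
\bibitem{PSS} D. E. Pelinovsky, A. Saalmann and Y. Shimabukuro, The derivative NLS equation: global existence with solitons, arXiv:1703.05277.
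\bibitem{BP} H. Bahouri and G. Perelman, Global well-posedness for the derivative nonlinear Schr\"odinger equation, Invent. Math. 229 (2022) 639.
\bibitem{Potapov} V. P. Potapov, The multiplicative structure of $J$-contractive matrix functions, Trudy Moskov. Mat. Obshch. 4 (1955) 125.
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993) 527.
\end{thebibliography}

\end{document}
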